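\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\bV}{\overline{\mathrm{Vol}}}

\begin{document}

\title{Stable hypersurfaces of constant scalar curvature in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete stable hypersurface immersed in $\R^4$, with
constant nonnegative scalar curvature and finite second Betti number,
is a cylinder over a plane curve. No curvature bound, growth condition,
properness or embeddedness is assumed. For hypersurfaces with finite
second Betti number, in particular for those of finite topology, this
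proves a conjecture of Alencar, do Carmo and Elbert and answers in $\R^4$
a question of Alencar, Santos and Zhou. The proof uses harmonic
functions on approximate parallel hypersurfaces.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A complete two-sided stable minimal surface in $\R^3$ is a plane, by the
work of do Carmo and Peng \cite{dcp}, Fischer-Colbrie and Schoen
\cite{fs}, and Pogorelov \cite{po}. Chodosh and Li \cite{cl} proved the
same statement in $\R^4$. When area is replaced by total mean curvature,
the critical hypersurfaces are those of zero scalar curvature, or of
constant scalar curvature if the enclosed volume is prescribed \cite{re}.
Alencar, do Carmo and Elbert \cite{ace} proposed an analogue of the
stable Bernstein theorem for this functional. In $\R^4$ it reads as
follows (see \cite{acs}).

\medskip\noindent{\bf Conjecture.} {\it No complete stable hypersurface
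of $\R^4$ has zero scalar curvature and nowhere vanishing
Gauss--Kronecker curvature.}\medskip

The conjecture is known under finiteness of the total curvature
\cite{ace}, \cite{asz}. Silva Neto \cite{sn} proved it when the volume
grows polynomially and $|K|\geq c|H|^3$, where $K$ is the Gauss--Kronecker
curvature and $H$ the mean curvature. Alencar, do Carmo and Silva Neto
\cite{acs} proved it when $\int|H|$ grows polynomially and $|K|\geq c>0$.
Alencar, Santos and Zhou \cite{asz} also asked whether a complete
noncompact stable hypersurface of constant nonnegative scalar curvature
must have zero scalar curvature.

Here we treat both problems in $\R^4$ with a topological hypothesis in
place of the analytic ones. Hypersurfaces are connected, two-sided and
immersed, and $b_2(M)=\dim H_2(M;\R)$. Our main result is

\begin{thm}(Th.~\ref{main}) Let $M$ be a complete stable hypersurface in
$\R^4$ with constant nonnegative scalar curvature. If $b_2(M)<\infty$,
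then $M$ is a cylinder over a plane curve.
\end{thm}

Applying it to $M$ and to its universal cover, we get

\begin{cor}(Cor.~\ref{conj}) The conjecture holds if $b_2(M)<\infty$ or
if $\pi_2(M)$ has finite rank. In particular it holds for all
hypersurfaces of finite topology and for all aspherical ones.
\end{cor}

For positive scalar curvature there is a local statement.

\begin{thm}(Th.~\ref{radius}) Let $M$ be a stable hypersurface in $\R^4$,
not necessarily complete, with constant scalar curvature $2\sigma>0$ and
$b_2(M)\leq m$. Then every compact geodesic ball of $M$ has radius at
most $C(m)/\sqrt\sigma$.
\end{thm}

\begin{cor}(Cor.~\ref{index}) A complete hypersurface in $\R^4$ with
constant positive scalar curvature, finite index and $b_2<\infty$ is
compact. If it is weakly stable, it is a round sphere.
\end{cor}

We do not know how to remove the topological hypothesis, so the conjecture
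remains open when $b_2(M)$ and the rank of $\pi_2(M)$ are both infinite.
The situation may be compared with constant mean curvature in
$\mathbb H^4$. There Hong \cite{ho} proved a compactness theorem for
finite topology, and Gaia, Mazzeo and Miranda \cite{gmm} showed that it
fails for infinitely many ends.

Harmonic functions have been used on stable hypersurfaces since Schoen
and Yau \cite{sy}. Our plan is that of Chodosh and Li \cite{cl}: an $L^3$
inequality of Schoen--Simon--Yau type \cite{ssy} is combined with a level
set estimate for the Green's function, which goes back to Stern \cite{st}
and Munteanu and Wang \cite{mw}. For the $L^3$ inequality we use a
hypersurface version of the Hessian identities of Gleason and Wolff
\cite{gw} and Warren and Yuan \cite{wy}.

Two difficulties are absent from the minimal case. First, the Jacobi
operator is not uniformly elliptic, and the Green's function of $M$ does
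not give useful test functions. We use instead that of a parallel
hypersurface, a geometric form of the Legendre--Lewy transform (cf.\
\cite{cy}). Stability makes its scalar curvature nonnegative in a spectral
sense. Second, without a curvature bound the parallel hypersurface is
singular. We show that it agrees, outside a very small set, with a
hypersurface of bounded curvature. This is done by an induction on scales
in the spirit of Reifenberg \cite{rei}, together with the $BV$ method of
Lipschitz approximation \cite{js}, \cite{ds}.

Section 1 fixes notation and collects the tools we quote. Section 2 proves
a weighted form of the stability inequality. Section 3 estimates conformal
capacity by means of the Green's function. Section 4 constructs the
approximate parallel hypersurfaces, and Section 5 deduces the results above.

\section{Preliminaries}

Let $X:M^3\to\R^4$ be a smooth immersion of a connected manifold without
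boundary, with induced metric $g$, volume element $dM$ and unit normal
$\nu$. The shape operator $A$ is defined by $d\nu=dX\circ A$. Its
eigenvalues are $k_1\geq k_2\geq k_3$, and $S_1,S_2,S_3$ are their
elementary symmetric functions. The scalar curvature is $2S_2$. We always
assume that $S_2=\sigma$ is a nonnegative constant. Put
\[
P=S_1I-A,\qquad V=\mathrm{tr}(PA^2)=\sigma S_1-3S_3,\qquad
|\nabla f|_P^2=\langle P\nabla f,\nabla f\rangle .
\]
The tensor $P$ is divergence free. The operator
$Lf=\mathrm{div}(P\nabla f)=P^{ij}\nabla_i\nabla_jf$ satisfies
\begin{equation}\label{LX}
LX=-2\sigma\nu,\qquad L\nu=-V\nu .
\end{equation}

\begin{Def} (cf.\ \cite{acc}, \cite{ace}, \cite{asz}) $M$ is \emph{stable}
if, for one choice of $\nu$,
\begin{equation}\label{stab}
\int_MVf^2\leq\int_M|\nabla f|_P^2
\end{equation}
for all compactly supported Lipschitz functions $f$. When $\sigma>0$ we
choose $\nu$ so that $S_1>0$. The \emph{index} of $M$ is then the index of
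the form $\int(|\nabla f|_P^2-Vf^2)$, and $M$ is \emph{weakly stable} if
(\ref{stab}) holds whenever $\int f=0$.
\end{Def}

Rapidly oscillating test functions in (\ref{stab}) show that $P\geq0$,
which we assume from now on. Let $p_i=S_1-k_i$ be the eigenvalues of $P$,
and set
\[
D=\det P=\sigma S_1-S_3,\qquad \kappa=D/S_1 ,
\]
with $\kappa=0$ where $S_1=0$. For $\{i,j,l\}=\{1,2,3\}$ one has
$p_ip_j=\sigma+k_l^2$, and so $V=3D-2\sigma S_1$. Since $p_1\geq0$, we have
$k_2\geq|k_3|$. Hence $D=\prod_{i<j}(k_i+k_j)\geq8S_3$: this is the
arithmetic-geometric mean inequality if $k_3\geq0$, and otherwise
$S_3\leq0$. Using also $|A|^2\leq S_1^2$ and $\sum p_i=2S_1$, we obtain
\begin{equation}\label{basic}
\begin{gathered}
S_1^2\geq3\sigma,\qquad -\tfrac13S_1\leq k_i\leq S_1,\qquad
D\geq\tfrac89\sigma S_1,\\
\tfrac34D\leq V\leq3D,\qquad p_1p_2\leq\tfrac32\kappa\leq S_1^2 .
\end{gathered}
\end{equation}
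In particular $\kappa$ is continuous. Unless stated otherwise, $C$ and $c$
denote positive universal constants.

We need three facts from analysis.

\begin{thm}\label{ms}(\cite{ms}) On a $3$-dimensional immersed submanifold
of Euclidean space with mean curvature vector bounded by $H_0$, every
compactly supported Lipschitz function satisfies
$(\int f^6)^{1/3}\leq C(H_0)\int(|\nabla f|^2+f^2)$.
\end{thm}

\begin{lem}\label{lusin} Let $v\in W^{1,1}(B_{2t})$, where
$B_{2t}\subset\R^3$ is a ball. Suppose that $\nabla^2v$ is a measure with
$|\nabla^2v|\leq C_0\,dz+\beta$, where $\beta$ is a finite measure. Then
there are $E\subset B_t$ and $\tilde v\in C^{1,1}(B_t)$ such that
\[
|B_t\setminus E|\leq C_1\beta(B_{2t}),\qquad |\nabla^2\tilde v|\leq C_1,
\qquad (\tilde v,\nabla\tilde v)=(v,\nabla v)\ \text{on }E,
\]
with $C_1=C_1(C_0,t)$.
\end{lem}

This is the usual Lusin approximation. One takes for $E$ the set of
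Lebesgue points at which the maximal function of $\beta$ is at most $1$.
The pointwise Taylor inequalities of \cite{bh} give Whitney's conditions
on $E$, and Whitney's extension theorem \cite[Ch.~VI]{ste} gives $\tilde v$.

Next let $z$ be a smooth map from an oriented Riemannian $3$-manifold to
an open subset of $\R^3$, with $|dz|\leq C$. Let $f$ be a bounded $BV$
function on whose support $z$ is proper. At regular values $y$ put
\[
z_\#f(y)=\sum_{z(x)=y}\mathrm{sign}(\det dz_x)\,f(x).
\]

\begin{lem}\label{push} As measures, $|\nabla z_\#f|\leq C\,z_*|df|$. If
$df=\sum\gamma_i\,dz_i$, then $\partial_iz_\#f=z_\#\gamma_i$.
\end{lem}
\begin{proof} By the area formula and Stokes' theorem,
\[
\int z_\#f\,\partial_i\psi\,dy=-\int(\psi\circ z)\,df\wedge z^*(*dy_i)
\]
for every test function $\psi$. Both claims follow.
\end{proof}

\section{A weighted stability inequality}

In this section we show that the weight $\sqrt\kappa$ can be inserted in
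(\ref{stab}). We begin with an algebraic lemma, in which the $k_i$ need
not be ordered.

\begin{lem}\label{alg} Assume that all $p_i>0$, and let $x_1+x_2+x_3=0$. Put
\[
d=\sum k_ax_a,\qquad e=d-\frac1{S_1}\sum k_a^2x_a,
\]
\[
q=(\sigma+k_3^2)x_3^2+\sum_{a=1}^2(3\sigma+k_a^2+2k_ak_3)x_a^2 .
\]
Then $q\geq0$, $\ q+\frac12de\geq\frac14(q+e^2)$, and $d^2\leq24(q+e^2)$.
\end{lem}
\begin{proof} Let $y=p_2x_1+p_1x_2=d-2k_3x_3$. From
$p_1p_2=\sigma+k_3^2$ we get
\[
q=y^2+4\sigma(x_1^2+x_2^2)\geq y^2+2\sigma x_3^2 .
\]
For $a=1,2$ we have $k_a^2=p_3(k_a+k_3)-\sigma$. Therefore
\[
\sum k_a^2x_a=p_3y+\sigma x_3+\tfrac12k_3(d-y).
\]
Set $\lambda=1-k_3/(2S_1)$, which lies in $[\frac12,\frac76]$ by
(\ref{basic}). The last identity says that
\[
e=\lambda d-r,\qquad r=(3\lambda-2)y+\sigma x_3/S_1 .
\]
By the Cauchy--Schwarz inequality and $S_1^2\geq3\sigma$,
\[
r^2\leq\left((3\lambda-2)^2+\tfrac16\right)q\leq3\lambda(2-\lambda)q .
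\]
The second inequality holds because the convex function
$12\lambda^2-18\lambda+\frac{25}6$ is negative at $\frac12$ and at
$\frac76$. Consequently
\[
\tfrac34q+\tfrac12de-\tfrac14e^2
=\tfrac34q+\frac{re}{2\lambda}+\frac{2-\lambda}{4\lambda}e^2\geq0 .
\]
Finally $d^2\leq4(e+r)^2\leq8e^2+24q$.
\end{proof}

The following Simons type inequality should be compared with \cite{gw}
and \cite{wy}.

\begin{lem}\label{simons} On $\{D>0\}$ there is a continuous function
$Q\geq0$ such that, with $\mathcal Q=Q+|\nabla\log\kappa|_P^2$,
\begin{gather}
L\log D\geq Q-3V,\label{sim}\\
Q+\tfrac12\langle P\nabla\log D,\nabla\log\kappa\rangle\geq\tfrac14\mathcal Q,
\qquad|\nabla\log D|_P^2\leq24\,\mathcal Q.\label{coer}
\end{gather}
\end{lem}
\begin{proof} Work at a point, in a frame that diagonalizes $A$. The
tensors $h_{abc}=\nabla_cA_{ab}$ and $t_{abc}=\sqrt{p_ap_bp_c}\,h_{abc}/D$
are symmetric. Since $S_2$ is constant, $\sum_ap_ah_{aac}=0$, that is,
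$\sum_at_{aac}=0$. Differentiating $S_2$ twice and commuting derivatives
gives
\[
(LA)_{cc}=E_c+2\sigma k_c^2-Vk_c,\qquad
E_c=\sum_{a,b}h_{abc}^2-\Big(\sum_ah_{aac}\Big)^2 .
\]
We claim that $E_c=D^{-1}\sum_{a,b}(k_a+k_b)p_ap_bh_{abc}^2$. For
$a\neq b$ the coefficient on the right is $1$. For the diagonal terms put
$y_a=p_ah_{aac}$. Since $\sum y_a=0$,
\[
-2\sum_{a<b}h_{aac}h_{bbc}=-\frac2D\sum_{a<b}(k_a+k_b)y_ay_b
=\frac2D\sum_ak_ay_a^2 ,
\]
which proves the claim.

Now $\log D=\sum f(k_a)$ with $f(k)=\frac12\log(\sigma+k^2)$. We have
$f'(k_a)=k_ap_a/D$, and the divided difference of $f'$ at $k_a,k_b$ is
$(\sigma-k_ak_b)p_ap_b/D^2$. Hence
\begin{align*}
L\log D&=\sum_{a,b,c}(\sigma-k_ak_b)t_{abc}^2+\sum_c\frac{k_cp_c}D(LA)_{cc}\\
&=Q+\frac1D\Big(2\sigma\sum_cp_ck_c^3-V^2\Big),\qquad
Q:=\sum_{a,b,c}(\sigma+k_ak_b)t_{abc}^2 .
\end{align*}
By (\ref{basic}), $\sum p_ck_c^3=DS_1-2\sigma^2\geq0$ and $V\leq3D$. This
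gives (\ref{sim}).

For each $c$ apply Lemma \ref{alg} to $x_a=t_{aac}$, with $c$ in the role
of the index $3$. Call the resulting quantities $d_c,e_c,q_c$. Then
\[
Q=8\sigma t_{123}^2+\sum q_c,\qquad \sqrt{p_c}\,\nabla_c\log D=d_c,\qquad
\sqrt{p_c}\,\nabla_c\log\kappa=e_c .
\]
The last equality uses
$\sqrt{p_c}\,\nabla_cS_1=\sum_a(\sigma+k_a^2)t_{aac}=\sum_ak_a^2t_{aac}$.
Summing over $c$ gives (\ref{coer}).
\end{proof}

\begin{prop}\label{weighted} If $M$ is stable, then every compactly
supported Lipschitz function $\varphi$ satisfies
\begin{equation}\label{w}
\int_M\sqrt\kappa\,D\varphi^2+\Big(\int_M\kappa^{3/2}D\varphi^6\Big)^{1/3}
\leq C\int_M\sqrt\kappa\,|\nabla\varphi|_P^2 .
\end{equation}
\end{prop}
\begin{proof} Write
\[
\mathcal I=\int\sqrt\kappa\,|\nabla\varphi|_P^2,\qquad
\mathcal V=\int\sqrt\kappa\,V\varphi^2,\qquad
\mathcal E=\int_{\{D>0\}}\sqrt\kappa\,\mathcal Q\varphi^2 .
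\]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, nondecreasing and zero near $0$.
Multiply (\ref{sim}) by $\chi(D)\sqrt\kappa\,\varphi^2$ and integrate by
parts. The term containing $\chi'$ has a favorable sign. By (\ref{coer}),
\[
\tfrac14\mathcal E_\chi\leq3\mathcal V+C\sqrt{\mathcal E_\chi\mathcal I},
\]
where $\mathcal E_\chi$ is $\mathcal E$ with the extra factor $\chi(D)$.
Letting $\chi$ increase to $1$ on $(0,\infty)$, we see that $\mathcal E$ is
finite and satisfies the same inequality.

The function $f_\tau=(\kappa^{1/4}-\tau)_+\varphi$ has compact support in
$\{D>0\}$, and
$\int|\nabla f_\tau|_P^2\leq(\frac14\sqrt{\mathcal E}+\sqrt{\mathcal I})^2$.
Using it in (\ref{stab}) and letting $\tau\to0$ gives the same upper bound
for $\mathcal V$. As $\frac3{16}<\frac14$, we conclude that
$\mathcal E+\mathcal V\leq C\mathcal I$. This bounds the first term of
(\ref{w}).

On $\{D>0\}$ the map $(\sqrt\sigma X,\nu)$ is an immersion into $\R^8$ with
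induced metric $\sigma I+A^2=DP^{-1}$. Its volume element is $D\,dM$ and its
Laplacian is $D^{-1}L$. By (\ref{LX}) and (\ref{basic}) its mean curvature
vector is bounded by a universal constant. Theorem \ref{ms}, applied to
$f_\tau$, bounds the second term.
\end{proof}

\section{Green's function and conformal capacity}

In this section $M$ is any connected, oriented, noncompact $3$-manifold. We
call an open set $N\subset M$ \emph{admissible} if it is relatively compact
and $M\setminus N$ has no compact component. Given a metric near
$\overline N$, the \emph{depth} of a point of $N$ is its distance to
$\partial N$, and $N_t$ is the set of points of depth greater than $t$.
Depth decreases along a shortest path to $\partial N$, so $N_t$ is again
admissible.

The next statement is a local, spectral form of the Green's function
estimates of \cite{mw} and \cite{cl}.

\begin{prop}\label{cap} Given $K,m$ and $\alpha>0$, there is $\Lambda$ with
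the following property. Let $b_2(M)\leq m$ and let $N\subset M$ be
admissible. Consider a smooth metric near $\overline N$ which, on $N_1$, has
sectional curvatures in $[-K,K]$ and injectivity radius at least $1/K$.
Suppose that
\begin{equation}\label{spec}
\int\left(2|\nabla f|^2+\tfrac12\Scal\,f^2\right)\geq0
\quad\text{for all }f\in C_c^\infty(N_1).
\end{equation}
Then for each $q\in N_\Lambda$ there is a Lipschitz function
$0\leq\varphi\leq1$, compactly supported in $N$, with $\varphi=1$ on
$B(q,2)$ and $\int|\nabla\varphi|^3\leq\alpha$.
\end{prop}
\begin{proof} Constants in this proof may depend on $K$ and $m$.

{\it Step 1: choice of a Green's function.} Let $\Lambda=5k+20$ with $k$
large. For $0\leq i\leq k$ let $\Omega_i$ be the component of
$N_{\Lambda-5(i+1)}$ containing $q$. Following shortest paths to
$\partial N$, we see that $\Omega_i$ satisfies a uniform exterior ball
condition. Let $G_i$ be its Dirichlet Green's function with pole $q$,
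extended by zero. The difference $G_{i+1}-G_i$ is positive and harmonic in
$\Omega_i$, and
\[
a_i:=(G_{i+1}-G_i)(q)=\int|\nabla(G_{i+1}-G_i)|^2 .
\]
By Harnack's inequality, $G_{i+1}\geq c(1+a_0+\dots+a_i)$ on $B(q,2)$.

If $\sum_{j<k}a_j\geq\sqrt k$, take $i=k-1$. Otherwise take $i$ with
$a_i\leq k^{-1/2}$. Put
\[
G=G_{i+1},\quad\Omega=\Omega_{i+1},\quad\theta=\sqrt{a_i},\quad
b=c(1+a_0+\dots+a_i).
\]
In both cases, uniformly as $k\to\infty$,
\begin{equation}\label{theta}
\theta/b\to0,\qquad\theta^{1/5}b^{-6/5}\to0 .
\end{equation}
We claim that $w=|\nabla G|$ satisfies
\begin{equation}\label{grad}
w\leq C(G+\theta)\quad\text{on }\Omega\setminus B(q,2).
\end{equation}
At distance at least $1$ from $\partial\Omega$ this is the gradient estimate
for positive harmonic functions. If $x$ is closer to $\partial\Omega$, then
$B(x,3)$ misses $\Omega_i$ and contains a unit ball on which $G=0$. The
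Poincar\'e inequality gives $\int_{B(x,3)}G^2\leq Ca_i$. Since $G$ is
subharmonic there, $G\leq C\theta$ on $B(x,2)$. Barriers on exterior balls
and the interior gradient estimate now give $w(x)\leq C\theta$.

{\it Step 2: topology of the level sets.} Let $t>0$ be a regular value and
$\Sigma_t=\{G=t\}$. By the maximum principle the compact domain
$E=\{G\geq t\}$ is connected, and every component of $M\setminus E$ meets
$\partial\Omega$. By admissibility no such component is relatively compact.
Hence the only linear relation in $H_2(M;\R)$ among the components of
$\Sigma_t$ is that their sum is zero. There are therefore at most $m+1$ of
them, and $\chi(\Sigma_t)\leq2(m+1)$.

{\it Step 3: the level set inequality.} On a regular level set, the Bochner
formula and the Gauss equation give Stern's identity \cite{st}
\[
\Delta w=\frac{|\nabla^2G|^2}{2w}+\left(\tfrac12\Scal-K_{\Sigma_t}\right)w,
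\]
where $K_{\Sigma_t}$ is the Gauss curvature. The refined Kato inequality
bounds the first term from below by $3|\nabla\sqrt w|^2$. Let
$\zeta\in C_c^\infty(0,\infty)$. We multiply by $\zeta(G)^2$ and apply the
coarea and Gauss--Bonnet formulas. Critical points are handled as in
\cite{st}, by means of $(w^2+\tau)^{1/2}$ and Sard's theorem. The result is
\[
\int\zeta^2\left(3|\nabla\sqrt w|^2+\tfrac12\Scal\,w\right)
\leq\int(\zeta^2)''w^3+4\pi(m+1)\int_0^\infty\zeta^2\,dt .
\]
For $f=\zeta(G)\sqrt w$, integration by parts gives
\[
\int|\nabla f|^2=\int\zeta^2|\nabla\sqrt w|^2-\int\zeta\zeta''w^3 .
\]
Since $G$ is positive and harmonic, we also have Hardy's inequality
$\int|\nabla f|^2\geq\frac14\int f^2w^2/G^2$. Together with (\ref{spec}),
these yield
\[
\int\Big(\zeta\zeta''-2\zeta'^2+\frac{\zeta^2}{4G^2}\Big)w^3
\leq C\int_0^\infty\zeta^2\,dt .
\]
Fix $t_*>0$ and write $\zeta(t)=t^{-1/2}\xi(s)$ with $s=\log(t/t_*)$. The
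inequality becomes
\begin{equation}\label{xi}
\int\left(\tfrac12\xi^2+\xi\xi''-2\xi'^2\right)|\nabla\log G|^3
\leq C\int_{\R}\xi^2\,ds .
\end{equation}
For $\xi=1/\cosh(3s/5)$ the bracket equals $\frac7{50}\xi^2$. We use this
function, cut off in the ranges $\theta<G<2\theta$ and $T<G<2T$.

The error from the upper range tends to zero as $T\to\infty$, because
$\int_{\{T<G<2T\}}|\nabla\log G|^3$ stays bounded near the pole. For large
$k$ the lower range avoids $B(q,2)$, by (\ref{theta}). From (\ref{grad})
and $\int_{\Sigma_t}w=1$ we get
$\int_{\{\theta<G<2\theta\}}|\nabla\log G|^3\leq C/\theta$. In that range
$\xi^2\leq C(\theta/t_*)^{6/5}$. Thus (\ref{xi}) gives
\[
\int_{\{t_*<G<et_*\}}|\nabla\log G|^3\leq C\big(1+\theta^{1/5}t_*^{-6/5}\big).
\]
Let $\varphi$ be $1+j^{-1}\log(G/b)$ truncated to $[0,1]$, where $j$ is a
positive integer. Then
\[
\int|\nabla\varphi|^3\leq Cj^{-2}\big(1+e^{6j/5}\theta^{1/5}b^{-6/5}\big).
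\]
Choose first $j$ and then $k$ large, and use (\ref{theta}).
\end{proof}

\section{Approximate parallel hypersurfaces}

Throughout this section $M$ is stable and $\sigma\leq\frac12$. Note that $M$
is noncompact. Otherwise $f=1$ in (\ref{stab}) would give $D\equiv0$,
whereas $D\neq0$ at a point farthest from the origin.

Let $\bar g$ be the metric induced by $(X,\nu):M\to\R^8$, and $\bV$ its
volume measure. The parallel map $X+\nu$ has Jacobian
$J=\det(I+A)=1+S_1+\sigma+S_3$. We set
\[
Z=\{\kappa>1/150\},\qquad d\omega=(1+\sqrt\kappa)D\,dM .
\]

\begin{lem}\label{point}
(a) $d\bV$ is comparable to $(1+S_1+D)\,dM$. Moreover
\[
d\bV\leq(J-2S_3)\,dM\leq(J+2D)\,dM,\qquad
|\nabla f|_P^2\leq C(S_1+D)|df|_{\bar g}^2 .
\]

(b) On $Z$ we have $|J|\,dM\leq C\,d\bV\leq CD\,dM$.

(c) Off $Z$ we have $d\bV\leq CJ\,dM$, and $X+\nu$ is an immersion. Its
principal curvatures are at least $-\frac19$, its scalar curvature is at
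least $-2V/J$, and its metric $\tilde g$ satisfies
$|\nabla f|_P^2\leq\frac43J|df|^2_{\tilde g}$.
\end{lem}
\begin{proof} Part (a) follows from the identities
\[
\det(I+A^2)=(1-\sigma)^2+(S_1-S_3)^2,\qquad S_1-S_3=(1-\sigma)S_1+D,
\]
and $\sum p_i(1+k_i^2)=2S_1+V$. On $Z$ we have $c\leq S_1\leq150D$, which
gives (b).

Off $Z$, (\ref{basic}) gives $\sigma+k_3^2=p_1p_2\leq\frac1{100}$. Hence
$|k_3|,p_1\leq\frac1{10}$ and $0\leq k_2\leq\frac15$. The principal
curvatures of $X+\nu$ are $k_i/(1+k_i)$, and its scalar curvature is
$2(\sigma+3S_3)/J\geq-2V/J$. The last claim of (c) amounts to
\[
p_i(1+k_i)\leq\tfrac43(1+k_j)(1+k_l),\qquad\{i,j,l\}=\{1,2,3\}.
\]
For $i=2,3$ it follows from $p_i\leq1+k_1$. For $i=1$ the left side equals
$p_1+\sigma-k_2k_3\leq0.13$.
\end{proof}

\begin{lem}\label{vol} A relatively compact $\bar g$-ball of radius
$t\leq\frac12$ has $\bV\geq ct^3$.
\end{lem}
\begin{proof} Let $B$ be the ball, $v(t)$ its volume and $e$ the normal at
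its center. On $B$ we have $\langle\nu,e\rangle\geq\frac12$. Let $z_1,z_2$ be
the projections of $X+\nu$ and $\nu$ to $e^\perp$. Their Jacobians with
respect to $dM$ are $\langle\nu,e\rangle J$ and $\langle\nu,e\rangle S_3$.

The functions $u_j=(z_j)_\#1_B$ are integer valued. By Lemma \ref{push}
their total variation is at most $Cv'(t)$ for almost every $t$. The Sobolev
inequality in $\R^3$ gives
$\int|u_j|\leq\int|u_j|^{3/2}\leq Cv'(t)^{3/2}$. By Lemma \ref{point}(a),
\[
v(t)\leq2\int(u_1-2u_2)\leq Cv'(t)^{3/2}.
\]
Integrating this inequality proves the lemma.
\end{proof}

Since $X+\nu$ need not be an immersion, we work with a substitute. Below,
$\eta>0$ is a small universal constant, fixed in the proof of Proposition
\ref{double}.

\begin{Def} A \emph{$\delta$-model} for $X$ consists of an admissible set
$N\subset M$, a smooth immersion $Y$ of a neighborhood of $\overline N$ into
$\R^4$ with unit normal $n$, and a proper continuous map $\pi$ from an open
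subset of $M$ to $N$. We require:

(M0) $\pi$ has degree one over each component of $N$, for the orientations
given by $\nu$ and $n$;

(M1) the principal curvatures of $Y$ lie in $[-2,2]$;

(M2) $|X+\nu-Y\circ\pi|+|\nu-n\circ\pi|\leq\eta$;

(M3) $\omega(\pi^{-1}B(q,1))\leq\delta$ for every $q\in N$.

\noindent Balls and depth in $N$ refer to the metric induced by $Y$. The
\emph{core} of the model is $\mathcal C=\pi^{-1}(N_5)$.
\end{Def}

A model for $X/\epsilon$ approximates the parallel hypersurface of $X$ at
distance $\epsilon$. The main step is to double that distance.

\begin{prop}\label{double} There is a universal $\delta_0>0$ such that for
$0<\delta\leq\delta_0$ and every $m$ there is $\Lambda_1=\Lambda_1(\delta,m)$
with the following property. If $b_2(M)\leq m$ and $X$ has a $\delta$-model
with core $\mathcal C$, then $X/2$ has a $\delta$-model whose core
$\mathcal C^*$ satisfies
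\begin{equation}\label{core}
\mathrm{dist}_g(x,M\setminus\mathcal C^*)\geq
\mathrm{dist}_g(x,M\setminus\mathcal C)-\Lambda_1\quad\text{for all }x\in M.
\end{equation}
\end{prop}
\begin{proof} Put $r=10^{-3}$. We choose first $\eta$, then two smoothing
radii $s,s'$, and then $\delta_0\leq\eta^2$, each sufficiently small.

{\it Step 1: charts.} Give $T=N\times(-\frac14,\frac14)$ the flat metric
pulled back by $(q,t)\mapsto Y(q)+tn(q)$. For $x\in\pi^{-1}(N_1)$ let
$\hat x\in T$ be the point near $(\pi(x),0)$ that is mapped to
$X(x)+\nu(x)$. The first coordinate of $\hat x$ is a smooth function of
$x$. Its differential is bounded by $C$ with respect to $\bar g$, and it is
within $C\eta$ of $\pi(x)$. We replace $\pi$ by this map, restricted over
$N_2$. It is still proper and of degree one. It satisfies (M2) with $C\eta$,
and
\[
\omega_q:=\omega(\pi^{-1}B(q,\tfrac12))\leq\delta\qquad(q\in N_3).
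\]

Let $q\in N_3$. By (M1), $Y$ maps $B(q,20r)$ onto a graph of slope at most
$\frac1{10}$ over $n(q)^\perp$. Write
\[
X+\nu-Y(q)=z+v\,n(q),\qquad z\perp n(q),
\]
and put $U_q=\pi^{-1}B(q,20r)\cap\{|z|<10r\}$. By (M2), the map
$z:U_q\to B_{10r}$ is proper and of degree one. Its Jacobian is
$\langle\nu,n(q)\rangle J$, where $\langle\nu,n(q)\rangle\geq\frac12$.
Since $\langle d(X+\nu),\nu\rangle=0$, we have $dv=\gamma\cdot dz$, where
the slope $\gamma$ is a smooth function of $\nu$.

If $U'$ is a union of components of $U_q$, Lemma \ref{point}(a) gives
\begin{equation}\label{deg}
\bV(U')\leq2\deg(z|_{U'})\,|B_{10r}|+4\delta .
\end{equation}
In particular $\bV(U_q)\leq C$, and by covering,
\begin{equation}\label{upper}
\bV(\pi^{-1}B(q,1))\leq C\qquad(q\in N_4).
\end{equation}
A component of $U_q$ that meets $\{|z|\leq5r\}$ contains a $\bar g$-ball of
radius $c$. By Lemma \ref{vol} and (\ref{deg}) it has positive degree. All
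other components have degree zero. So exactly one component meets
$\{|z|\leq5r\}$. By Lemma \ref{vol} and (\ref{upper}), its $c$-separated
subsets have bounded cardinality. As it is connected, its diameter is
bounded. Hence
\begin{equation}\label{diam}
\mathrm{diam}_g\,\pi^{-1}B(q,4r)\leq C\qquad(q\in N_4).
\end{equation}

{\it Step 2: the set $Z$ is small.} Let $q\in N_4$. In (\ref{w}) take for
$\varphi$ the pullback of a cutoff equal to $1$ on $B(q,\frac14)$ and
supported in $B(q,\frac12)$. Since $\sqrt\kappa\,S_1=\sqrt{DS_1}$, Lemma
\ref{point}(a) and (\ref{upper}) bound the right side by
$C\sqrt{\omega_q}$. On $Z$ we have $d\omega\leq C\kappa^{3/2}D\,dM$. Thus
\begin{equation}\label{spike}
\omega\big(Z\cap\pi^{-1}B(q,\tfrac14)\big)\leq C\omega_q^{3/2}.
\end{equation}
It will be essential that the exponent is greater than one.

{\it Step 3: a $C^{1,1}$ hypersurface containing most of $X+\nu$.} Let
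$\{q_a\}$ be a maximal $r$-separated subset of $N_4$. Write $U_a=U_{q_a}$,
$\omega_a=\omega_{q_a}$ and $B_a=B(q_a,\frac12)$. The balls $B_a$ have
bounded overlap.

Let $R_a$ be the set of points of $U_a$ that lie in $Z$ or share their
value of $z$ with another point of $U_a$. A regular value with $j$ negative
preimages has $j+1$ positive ones, and $j+1\leq2j$ unless the preimage is a
single point. Negative preimages lie in $Z$. The area formula and Lemma
\ref{point}(b),(c) therefore give
\[
\bV(R_a)\leq C\omega(Z\cap U_a).
\]
By Lemma \ref{push} and Lemma \ref{point}(c), $\nabla z_\#v=z_\#\gamma$ and
\[
|\nabla^2z_\#v|\leq Cz_*\bV\leq C\,dz+Cz_*(\bV|_{R_a}).
\]
Lemma \ref{lusin} provides a function $\tilde v_a$ on $B_{5r}$ with
$|\nabla^2\tilde v_a|\leq C$, and a set $E_a$. Add
$z^{-1}(B_{5r}\setminus E_a)$ to $R_a$; the bound on $\bV(R_a)$ persists. At
each point of $z^{-1}(B_{5r})\setminus R_a$, the graph of $\tilde v_a$
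passes through $X+\nu$ with normal $\nu$. The images of these points are
$C\sqrt\delta$-dense in $B_{5r}$. So this graph is $C\eta$-close in $C^1$ to
the graph of $Y$.

Let $F_a$ be the height above the graph of $\tilde v_a$, regarded as a
function near $(q_a,0)\in T$. Take a partition of unity $\chi_a$ on
$N_5\times(-r,r)$, subordinate to the balls of radius $4r$ about the points
$(q_a,0)$ and with universal $C^2$ bounds. Put $F=\sum\chi_aF_a$. Then
$|\nabla^2F|\leq C$. Since $|F_a|\leq C(|t|+\eta)$ and
$\partial_tF_a\geq\frac12$, we have $\partial_tF\geq\frac14$ for
$|t|\leq c$. In that range the zero set of $F$ is a normal graph over $N_5$
with $C^1$ norm at most $C\eta$. It defines a $C^{1,1}$ immersion
$Y':N_5\to\R^4$, with normal $n'$ and curvature bounded by $C$.

On $\Gamma=\pi^{-1}(N_6)\setminus\bigcup R_a$ we have
\begin{equation}\label{agree}
Y'\circ\pi=X+\nu,\qquad n'\circ\pi=\nu ,
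\end{equation}
and $\pi$ is injective there. Lipschitz maps that agree on a set have the
same differential almost everywhere on it. Hence Lemma \ref{point}(c)
describes the metric and curvature of $Y'$ almost everywhere on
$\pi(\Gamma)$. By (\ref{spike}), and because $\pi$ is onto and Lipschitz,
\begin{equation}\label{bad}
\bV\big(\pi^{-1}B(q,\tfrac18)\setminus\Gamma\big)
+\big|B(q,\tfrac18)\setminus\pi(\Gamma)\big|\leq C\omega_q^{3/2}
\qquad(q\in N_7).
\end{equation}

{\it Step 4: the scalar curvature of $Y'$.} In this step and the next,
integrals and gradients on $N$ use the metric of $Y'$. Let $W\leq C$ be the
negative part of half its scalar curvature. We claim that
\begin{equation}\label{W}
\int_NWf^2\leq\tfrac74\int_N|\nabla f|^2
\end{equation}
for all Lipschitz $f$ compactly supported in $N_{10}$.

Mollify $f$ at radius $s$ in the graph coordinates of $Y'$ near each $q_a$,
and add the results with the weights $\chi_a$. Call the sum $f_s$, and put
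$\ell_a=\sup_{B_a}|\nabla f_s|$. The metric is uniformly Lipschitz in these
coordinates and $\sum\nabla\chi_a=0$. Therefore
\begin{equation}\label{moll}
\begin{gathered}
\int(f-f_s)^2\leq Cs^2\int|\nabla f|^2,\qquad
\int|\nabla f_s|^2\leq(1+Cs)\int|\nabla f|^2,\\
\sum_a\ell_a^j\leq C(s)\int|\nabla f|^j\quad(j=2,3).
\end{gathered}
\end{equation}
Let $\psi=f_s\circ\pi$, which has compact support in $M$. Splitting $N$ into
$\pi(\Gamma)$ and its complement, and using (\ref{bad}), we get
\[
\int_NWf_s^2\leq\int_MV\psi^2+C\sqrt\delta\sum_a\omega_a\sup_{B_a}f_s^2 .
\]
For the first term, stability, Lemma \ref{point}(a),(c) and (\ref{bad}) give
\[
\int_MV\psi^2\leq\int_M|\nabla\psi|_P^2
\leq\tfrac43\int_N|\nabla f_s|^2+C\delta^{3/2}\sum_a\ell_a^2 .
\]
For the second, (\ref{stab}), (\ref{w}) and (\ref{upper}) give
\begin{align*}
\sum_a\omega_a\sup_{B_a}f_s^2&\leq C\int_M\psi^2\,d\omega+C\sum_a\ell_a^2\\
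&\leq C\int_M(1+\sqrt\kappa)(S_1+D)|d\psi|_{\bar g}^2+C\sum_a\ell_a^2
\leq C\sum_a\ell_a^2 .
\end{align*}
Since $f^2\leq\frac{11}{10}f_s^2+11(f-f_s)^2$, we conclude from
(\ref{moll}) that
\[
\int Wf^2\leq\left(\tfrac{22}{15}+Cs+C(s)\sqrt\delta\right)\int|\nabla f|^2 .
\]
This proves (\ref{W}) once $s$ and then $\delta_0$ are small. From now on
$s$ is fixed.

{\it Step 5: improving (M3).} Approximate the graph function of $Y'$ near
$\overline{N_{10}}$ by its mollifications. These converge in $C^1$ and in
every $W^{2,p}$, $p<\infty$. The smooth hypersurfaces they define have
curvature at most $C$, and their scalar curvatures converge in $L^{3/2}$. By
(\ref{W}) and the Sobolev inequality on $N_{10}$, a sufficiently close
approximation satisfies (\ref{spec}).

Let $0<\alpha<1$ and apply Proposition \ref{cap} to the admissible set
$N_{10}$. We obtain $\Lambda=\Lambda(\alpha,m)\geq20$ and, for each
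$q\in N_\Lambda$, a function $f\geq0$ compactly supported in $N_{10}$, with
$f=1$ on $B(q,\frac32)$ and $\int|\nabla f|^3\leq C\alpha$. Then
$\psi=f_s\circ\pi$ equals $1$ on $\pi^{-1}B(q,1)$. Use $\psi^{3/2}$ in
(\ref{w}). Since $\sqrt\kappa\,S_1=(\sqrt\kappa\,D)^{1/3}S_1^{2/3}$,
H\"older's inequality gives
\begin{align*}
\int_M\sqrt\kappa\,D\psi^3
&\leq C\int_M\sqrt\kappa\,(S_1+D)\psi|d\psi|_{\bar g}^2\\
&\leq C\Big(\int_M\sqrt\kappa\,D\psi^3\Big)^{1/3}
\Big(\int_M(S_1+\sqrt\kappa\,D)|d\psi|_{\bar g}^3\Big)^{2/3}.
\end{align*}
The last integral is at most $C\sum\ell_a^3\leq C\alpha$. Hence
$\int\sqrt\kappa\,D\psi^3\leq C\alpha$. As
$D=(\sqrt\kappa\,D)^{2/3}S_1^{1/3}$, H\"older's inequality and
(\ref{upper}) now yield
\begin{equation}\label{gain}
\omega(\pi^{-1}B(q,1))\leq C\alpha^{2/3}\qquad(q\in N_\Lambda).
\end{equation}

{\it Step 6: the new model.} The signed distance $\rho$ to $Y'$ in $T$ is
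$C^{1,1}$, with universal bounds, in a neighborhood of universal width of
the part of $Y'$ over $N_8$. By Lemma \ref{point}(c),
$\nabla^2\rho\geq-\frac15$ at almost every point whose foot lies in
$\pi(\Gamma)$. By (\ref{bad}), the mollification $\rho_{s'}$ in the flat
manifold $T$ satisfies
\[
\nabla^2\rho_{s'}\geq-\tfrac15-C\delta^{3/2}(s')^{-4}\geq-\tfrac14,
\qquad\|\rho_{s'}-\rho\|_{C^1}\leq Cs' .
\]
Its zero set is a smooth normal graph $Y''$ over $N_9$, with normal $n''$
and principal curvatures at least $-\frac12$. Put
\[
N^*=N_{\Lambda+10},\qquad Y^*=\tfrac12(Y''+n''),\qquad n^*=n'',
\]
and let $\pi^*$ be the restriction of $\pi$ over $N^*$. We check that this is
a $\delta$-model for $X/2$.

Condition (M0) is inherited from $\pi$. The principal curvatures of $Y^*$
have the form $2k/(1+k)$ with $k\geq-\frac12$, which gives (M1).

By Lemma \ref{vol} and (\ref{bad}), every point of $\pi^{-1}(N^*)$ is within
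$\bar g$-distance $C\sqrt\delta$ of $\Gamma$. So (\ref{agree}) holds at all
these points up to an error $C\sqrt\delta$. The left side of (M2) for the
new model is thus at most $C(s'+\sqrt\delta)\leq\eta$.

Lengths for $Y^*$ are at least one fifth of lengths for $Y$. A unit ball of
$Y^*$ is therefore covered by $C$ balls to which (\ref{gain}) applies. The
measure $\omega$ of $X/2$ is at most twice that of $X$. Choosing $\alpha$
small in terms of $\delta$ gives (M3).

It remains to prove (\ref{core}). The new core contains
$\pi^{-1}(N_{\Lambda+35})$. Let $x\in\mathcal C\setminus\mathcal C^*$, and
follow a shortest path from $\pi(x)$ towards $\partial N$ until the depth is
$\frac92$. The preimages of its endpoint lie outside $\mathcal C$. Since
$\pi$ is onto, applying (\ref{diam}) along the path gives
$\mathrm{dist}_g(x,M\setminus\mathcal C)\leq C(\Lambda+35)=:\Lambda_1$. This
implies (\ref{core}).
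\end{proof}

\section{Classification of stable hypersurfaces}

Iterating Proposition \ref{double}, we obtain a local estimate from which
all our results follow.

\begin{thm}\label{local} There is a universal $c_0\in(0,\frac12)$ such that
for all $m$ and $\delta>0$ there is $R=R(\delta,m)$ with the following
property. Let $M$ be a stable hypersurface in $\R^4$ with constant
$S_2=\sigma\in[0,\frac12]$ and $b_2(M)\leq m$. If the closed geodesic ball of
radius $R$ about $p$ is compact, then the $\bar g$-ball $\bar B(p,c_0)$
satisfies
\[
\int_{\bar B(p,c_0)}D\,dM\leq\delta .
\]
\end{thm}
\begin{proof} We may assume $\delta\leq\delta_0$. Put $R=\Lambda_1+2$. Take a
smooth compact domain containing the ball, add the relatively compact
components of its complement, and let $N$ be the interior of the result.
Then $N$ is admissible. For $\epsilon=2^{-j}$ small enough, $N$ together with
$Y=X/\epsilon+\nu$ and $\pi=\mathrm{id}$ is a $\delta$-model for
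$X/\epsilon$. Its core contains the $g$-ball of radius $R-1$ about $p$.

Apply Proposition \ref{double} $j$ times. Measured in $g$, the total loss in
(\ref{core}) is at most $\Lambda_1(2^{-j}+\dots+2^{-1})<\Lambda_1$, whatever
the value of $j$. So $X$ has a $\delta$-model whose core contains $p$. By
Step 1 of the last proof, $\bar B(p,c_0)\subset\pi^{-1}B(\pi(p),1)$ for a
universal $c_0$. Now use (M3).
\end{proof}

\begin{thm}\label{main} Let $M$ be a complete stable hypersurface in $\R^4$
with constant nonnegative scalar curvature. If $b_2(M)<\infty$, then $M$ is a
cylinder over a plane curve.
\end{thm}
\begin{proof} After scaling, $\sigma\leq\frac12$. Theorem \ref{local} applies
at every point and for every $\delta$, so $D\equiv0$. Then $p_1=0$, and
$\sigma+k_3^2=p_1p_2=0$. Thus $\sigma=k_3=k_2=0$ and $M$ is flat. By the
theorem of Hartman and Nirenberg \cite{hn}, a complete flat hypersurface of
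Euclidean space is a cylinder over a plane curve.
\end{proof}

\begin{cor}\label{conj} Let $M$ be a complete hypersurface in $\R^4$ which
has either zero scalar curvature and nowhere vanishing Gauss--Kronecker
curvature, or constant positive scalar curvature. If $b_2(M)<\infty$ or
$\pi_2(M)$ has finite rank, then $M$ is not stable.
\end{cor}
\begin{proof} The case $b_2(M)<\infty$ is contained in Theorem \ref{main}.
In the other case suppose that $M$ is stable. Then $D>0$, so $L$ is elliptic.
As in \cite{fs}, stability is equivalent to the existence of a positive
solution of $Lu+Vu=0$. Hence the universal cover $\tilde M$ is stable. By the
Hurewicz theorem $b_2(\tilde M)$ is the rank of $\pi_2(M)$, and Theorem
\ref{main} applied to $\tilde M$ gives a contradiction.
\end{proof}

\begin{thm}\label{radius} Let $M$ be a stable hypersurface in $\R^4$ with
constant scalar curvature $2\sigma>0$ and $b_2(M)\leq m$. Then every compact
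geodesic ball of $M$ has radius at most $C(m)/\sqrt\sigma$.
\end{thm}
\begin{proof} Scale so that $\sigma=\frac12$. Then $\kappa\geq\frac49$ by
(\ref{basic}), so $Z=M$. Lemmas \ref{point}(b) and \ref{vol} give
$\int_{\bar B(p,c_0)}D\geq c_1$ for a universal $c_1>0$, whenever this ball
is relatively compact. By Theorem \ref{local}, no closed ball of radius
$R(c_1/2,m)$ is compact.
\end{proof}

\begin{cor}\label{index} A complete hypersurface $M$ in $\R^4$ with constant
positive scalar curvature, finite index and $b_2(M)<\infty$ is compact. If it
is weakly stable, it is a round sphere.
\end{cor}
\begin{proof} Since the index is finite, $M$ is stable outside a smooth
compact domain $\Omega$. The Mayer--Vietoris sequence gives
$b_2(M\setminus\Omega)<\infty$. By Theorem \ref{radius}, applied to the
components of $M\setminus\Omega$, the distance to $\Omega$ is bounded. So $M$
is compact.

A weakly stable hypersurface has index at most one. Alencar, do Carmo and
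Colares \cite{acc} proved that a closed weakly stable hypersurface of
constant scalar curvature in Euclidean space is a round sphere.
\end{proof}

\begin{rema} The bound on $b_2$ enters the proof of Theorem \ref{local} only
in Step 2 of Proposition \ref{cap}, where it limits the number of components
of a level set of the Green's function.
\end{rema}

\begin{thebibliography}{99}
\bibitem{acc} H. Alencar, M. do Carmo and A. G. Colares, Stable hypersurfaces
with constant scalar curvature, Math. Z. 213 (1993).
\bibitem{ace} H. Alencar, M. do Carmo and M. F. Elbert, Stability of
hypersurfaces with vanishing $r$-mean curvatures in Euclidean spaces,
J. Reine Angew. Math. 554 (2003).
\bibitem{acs} H. Alencar, M. do Carmo and G. Silva Neto, Stable hypersurfaces
with zero scalar curvature in Euclidean space, Ark. Mat. 54 (2016);
arXiv:1510.03741.
\bibitem{asz} H. Alencar, W. Santos and D. Zhou, Stable hypersurfaces with
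constant scalar curvature, Proc. Amer. Math. Soc. 138 (2010); arXiv:0909.2042.
\bibitem{bh} B. Bojarski and P. Haj\l asz, Pointwise inequalities for Sobolev
functions and some applications, Studia Math. 106 (1993).
\bibitem{dcp} M. do Carmo and C. K. Peng, Stable complete minimal surfaces in
$\R^3$ are planes, Bull. Amer. Math. Soc. 1 (1979).
\bibitem{cy} S.-Y. A. Chang and Y. Yuan, A Liouville problem for the sigma-2
equation, Discrete Contin. Dyn. Syst. 28 (2010).
\bibitem{cl} O. Chodosh and C. Li, Stable minimal hypersurfaces in $\R^4$,
Acta Math. 233 (2024).
\bibitem{ds} C. De Lellis and E. Spadaro, Regularity of area minimizing
currents I: gradient $L^p$ estimates, Geom. Funct. Anal. 24 (2014).
\bibitem{fs} D. Fischer-Colbrie and R. Schoen, The structure of complete
stable minimal surfaces in 3-manifolds of nonnegative scalar curvature,
Comm. Pure Appl. Math. 33 (1980).
\bibitem{gmm} F. Gaia, R. Mazzeo and I. Miranda, Stable constant mean
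curvature hypersurfaces in $\mathbb H^n$, arXiv:2609.34283.
\bibitem{gw} S. Gleason and T. Wolff, Lewy's harmonic gradient maps in higher
dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{hn} P. Hartman and L. Nirenberg, On spherical image maps whose
Jacobians do not change sign, Amer. J. Math. 81 (1959).
\bibitem{ho} H. Hong, CMC hypersurface with finite index in hyperbolic space
$\mathbb H^4$, arXiv:2404.10276.
\bibitem{js} R. Jerrard and H. M. Soner, Functions of bounded higher
variation, Indiana Univ. Math. J. 51 (2002).
\bibitem{ms} J. H. Michael and L. Simon, Sobolev and mean-value inequalities
on generalized submanifolds of $\R^n$, Comm. Pure Appl. Math. 26 (1973).
\bibitem{mw} O. Munteanu and J. Wang, Comparison theorems for 3D manifolds
with scalar curvature bound, Int. Math. Res. Not. (2023).
\bibitem{po} A. V. Pogorelov, On the stability of minimal surfaces, Soviet
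Math. Dokl. 24 (1981).
\bibitem{rei} E. R. Reifenberg, Solution of the Plateau problem for
$m$-dimensional surfaces of varying topological type, Acta Math. 104 (1960).
\bibitem{re} R. Reilly, Variational properties of functions of the mean
curvatures for hypersurfaces in space forms, J. Differential Geom. 8 (1973).
\bibitem{ssy} R. Schoen, L. Simon and S.-T. Yau, Curvature estimates for
minimal hypersurfaces, Acta Math. 134 (1975).
\bibitem{sy} R. Schoen and S.-T. Yau, Harmonic maps and the topology of stable
hypersurfaces and manifolds with non-negative Ricci curvature, Comment. Math.
Helv. 51 (1976).
\bibitem{sn} G. Silva Neto, On stable hypersurfaces with vanishing scalar
curvature, Math. Z. 277 (2014); arXiv:1305.5819.
\bibitem{ste} E. M. Stein, Singular Integrals and Differentiability Properties
of Functions, Princeton Univ. Press, 1970.
\bibitem{st} D. Stern, Scalar curvature and harmonic maps to $S^1$,
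J. Differential Geom. 122 (2022).
\bibitem{wy} M. Warren and Y. Yuan, Hessian estimates for the sigma-2 equation
in dimension 3, Comm. Pure Appl. Math. 62 (2009).
\end{thebibliography}

\end{document}
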